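# A short proof of the Pittie–Ram Pieri–Chevalley formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Pittie–Ram formula expands the product of a dominant line bundle and a Schubert class in $K(G/B)$ as a sum over Lakshmibai–Seshadri (LS) paths. We prove it, in its operator form and for every dominant weight, by induction along the path. The sum over path segments of a fixed duration satisfies a Demazure recursion with a fractional parameter, and at duration 1 this recursion is the theorem. The proof uses only textbook properties of the Bruhat order and a rank-one computation.

## 1. Statement and background

Let $G$ be a connected, simply connected, complex semisimple group, with Borel subgroup $B$, maximal torus $T\subset B$, weight lattice $\Lambda$, root lattice $Q$ and Weyl group $W$. For a simple root $\alpha$, the Demazure operator on $R(T)=\mathbb Z[\Lambda]$ is
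$$T_\alpha x=\frac{x-e^{-\alpha}s_\alpha(x)}{1-e^{-\alpha}} .$$
These operators satisfy the braid relations [Dem], so their product $T_w$ along a reduced word for $w$ is well defined. We also write $e^\xi$ for the operator of multiplication by $e^\xi$.

Fix a dominant $\lambda\in\Lambda$. Identify $W/W_\lambda$ with the orbit $W\lambda$ and give it the Bruhat order, in which $\lambda$ is the least element. Covers are written $\lessdot$.

**Paths.** For $t\in\mathbb R$ and $\nu,\mu\in W\lambda$, write $\nu\equiv_t\mu$ if $t(\nu-\mu)\in Q$. Write $\nu\le_t\mu$ if there is a chain
$$\nu=\kappa_0\lessdot\kappa_1\lessdot\dots\lessdot\kappa_r=\mu\qquad(r\ge 0)$$
inside a single $\equiv_t$-class. Since roots are primitive in $Q$, such a chain is exactly a $t$-chain in Littelmann's sense.

An *LS path of shape $\lambda$* consists of directions $\tau_1>\dots>\tau_r$ in $W\lambda$ and times $0=a_0<\dots<a_r=1$ such that
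$$\tau_{i+1}\le_{a_i}\tau_i\qquad(1\le i<r).$$
We identify it with the path $\eta$ that starts at $0$ and has velocity $\tau_i$ on $(a_{i-1},a_i)$. Let $\mathcal T^\lambda$ be the set of these paths, and let $\mathcal T^\lambda_w$ be the subset where $\tau_1\le w\lambda$.

Pittie and Ram introduce $\mathcal T^\lambda$ by means of root operators. The two descriptions agree by Littelmann [L1]. The appendix reproves this, so that no result about paths is assumed.

**Lifts.** For $\nu\le w\lambda$, let $w[\nu]$ be the greatest element of $\{u\in W: u\le w,\ u\lambda=\nu\}$. It exists by Lemma 2 below. The *final direction* of $\eta\in\mathcal T^\lambda_w$ is the last term of its maximal lift:
$$v(\eta,w)=w[\tau_1][\tau_2]\cdots[\tau_r].$$

**Theorem** ([PR2, Theorems 4.2 and 4.3]). *For every dominant $\lambda\in\Lambda$ and every $w\in W$,*
$$e^\lambda\,T_{w^{-1}}=\sum_{\eta\in\mathcal T^\lambda_w}T_{v(\eta,w)^{-1}}\,e^{\eta(1)}\tag{1}$$
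*as operators on $R(T)$. Consequently, in $K(G/B)$,*
$$e^\lambda\,[\mathcal O_{X_w}]=\sum_{\eta\in\mathcal T^\lambda_w}[\mathcal O_{X_{v(\eta,w)}}],\tag{2}$$
*where $X_w=\overline{BwB/B}$ and $e^\lambda$ is the class of $G\times_B\mathbb C_{-\lambda}$.*

### Earlier proofs

I know of three routes to this theorem.

1. **Root strings.** Pittie and Ram [PR1, PR2] cut $\mathcal T^\lambda$ into root strings and induct on $\ell(w)$; see also Griffeth and Ram [GR]. Lenart and Shimozono [LSh, §1.2] point out that these proofs are complete only for regular $\lambda$, because they do not treat the interaction between strings and lifts. They close the gap, for symmetrizable Kac–Moody algebras, by classifying how lifts can vary along a string. The classification is a table of eight cases, and its proof takes several subsections on top of Littelmann's theory.

2. **Standard monomial theory.** Littelmann and Seshadri [LSe] derive the formula geometrically from that theory.

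3. **Alcoves.** Lenart and Postnikov [LP] prove a Chevalley formula for all weights in their alcove model. Ram [R] gives a short alcove-walk formula in the affine Hecke algebra; see also [MNS]. These formulas have different indexing sets. Matching the alcove model with LS paths and their lifts requires a further bijection, constructed in [LSh] from Dyer's reflection orders and the shellability of the Bruhat order.

### What is new

The theorem is not new; the proof is. It rests on the Proposition in §3, a recursion for sums over *truncated* LS paths, which I have not found in the literature.

Each inductive step involves one direction and one lift, so we never follow a sequence of lifts along a root string. The only case distinction is the sign of $\langle\nu,\alpha^\vee\rangle$, and regular and singular weights are treated together. The proof of (1) needs no root strings, crystals, standard monomials, affine Weyl group, Yang–Baxter equation or shellability. It is given in full in §§2–3, including the existence of the lifts.

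Several ingredients have precedents.

- Lemma 1 is a form of Littelmann's lemmas on $t$-chains [L1, L2]; see also [St].
- Lemma 2 is Deodhar's lemma [Deo], with a recursion of the kind found in [LSh, KRV].
- Cutting a path into equal steps is used in [L3].
- Checking a product of transfer operators against the Demazure operators is the strategy of [LP].
- The operators $D_a$, and the idea of varying a fractional multiple of $\lambda$, were suggested by the twisted Demazure–Lusztig operators of Koncki and Weber [KW] and by wall-crossing for stable bases [SZZ].

## 2. Three lemmas

Fix a simple root $\alpha$. Put $s=s_\alpha$ and $m(\xi)=\langle\xi,\alpha^\vee\rangle$. We use the following standard facts [BB, §§2.2, 2.5].

**(B1)** The posets $W$ and $W\lambda$ are graded by length, their covers are given by reflections, and $u\mapsto u\lambda$ preserves order. For $x$ in either poset, $x$ and $sx$ are equal or one covers the other. In $W\lambda$ we have $s\nu>\nu$ if and only if $m(\nu)>0$.

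Put $x^-=\min(x,sx)$ and $x^+=\max(x,sx)$. Then $u^\pm\lambda=(u\lambda)^\pm$.

**(B2)** (Lifting property.) In either poset, $x\le y$ implies $x^-\le y^-$ and $x^+\le y^+$.

Let $\theta_t(\nu)=\{t\,m(\nu)\}\in[0,1)$, where braces denote the fractional part. The relation $\equiv_t$ is preserved by $s$. Since $m(Q)\subset\mathbb Z$ and $\nu-s\nu=m(\nu)\alpha$,
$$\theta_t\text{ is constant on }\equiv_t\text{-classes},\qquad \theta_t(\nu)=0\iff\nu\equiv_t s\nu\iff\nu^-\le_t\nu^+ .\tag{3}$$

**Lemma 1.** *Let $\nu\le_t\mu$.*

*(a) If $m(\nu)\ge0$, then $s\nu\le_t\mu^+$.*

*(b) If $m(\mu)\le0$, then $\nu^-\le_t s\mu$.*

*Proof.* For (a), induct on the length $r$ of a chain $\nu=\kappa_0\lessdot\dots\lessdot\kappa_r=\mu$ in one class. The case $r=0$ is trivial.

If $s\nu\in\{\kappa_0,\kappa_1\}$, then $\theta_t(\mu)=\theta_t(\nu)=0$ by (3), so $s\nu\le_t\mu\le_t\mu^+$.

Otherwise $s\nu$ and $\kappa_1$ are distinct and have the same length, while $s\nu\le\kappa_1^+$ by (B2). Hence $\kappa_1^+=s\kappa_1>\kappa_1$ and $s\nu\lessdot s\kappa_1$. By induction, $s\nu\le_t s\kappa_1\le_t\mu^+$.

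The same argument with the order reversed proves (b). ∎

**Lemma 2.** *The lift $w[\nu]$ exists for all $\nu\le w\lambda$. If $sw>w$ and $\nu\le w\lambda$, then*
$$(sw)[s\nu]=w[\nu]^+\ \text{ if }m(\nu)\ge0,\qquad\quad (sw)[\nu]=w[\nu]\ \text{ if }m(\nu)>0 .$$

*Proof.* Existence is clear for $w=1$. Assume it for $w$, and let $sw>w$, $\nu\le w\lambda$ and $m(\nu)\ge0$. The elements $w[\nu]$ and $w[\nu]^+$ are $\le sw$, and they send $\lambda$ to $\nu$ and $s\nu$ respectively.

Suppose $u\le sw$ and $u\lambda\in\{\nu,s\nu\}$. Then $u^-\le w$ by (B2), and $u^-\lambda=\nu$. So $u^-\le w[\nu]$, and $u\le w[\nu]^+$ by (B2) again. If moreover $u\lambda=\nu\ne s\nu$, then $u=u^-\le w[\nu]$.

Thus the two lifts exist and are as stated. They are all the lifts for $sw$, because any $\kappa\le sw\lambda$ equals $\nu$ or $s\nu$ for $\nu=\kappa^-\le w\lambda$. ∎

From now on, operators act on the fraction field of $\mathbb Z[\Lambda\otimes\mathbb Q]$. For $a\in\mathbb Q$ define
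$$D_a\,x=\frac{e^{-a\alpha}x-e^{-\alpha}s(x)}{1-e^{-\alpha}} .$$
Thus $D_0=T_\alpha$ and $D_1=D_0-1$.

**Lemma 3.** *For $a\in\mathbb Q$ and $\xi\in\Lambda\otimes\mathbb Q$,*
$$D_a\,e^{s\xi}=e^{\xi}D_{a+m(\xi)},\qquad D_0^2=D_0,\qquad D_{1-a}D_a=0 .$$

*Proof.* The first identity follows from $s\xi=\xi-m(\xi)\alpha$. The second holds because $D_0x$ is $s$-invariant and $D_0$ fixes $s$-invariant elements. For the third, apply the first identity twice with $\xi=a\alpha/2$:
$$D_{1-a}D_a=D_{1-a}\,e^{-\xi}D_0\,e^{-\xi}=e^{\xi}D_1D_0\,e^{-\xi}=0. \qquad ∎$$

## 3. Proof of the theorem

Choose an integer $N\ge1$ divisible by every nonzero $\langle\lambda,\beta^\vee\rangle$, where $\beta$ runs over the roots. Define operators $F_k(w)$, for $0\le k\le N$ and $w\in W$, by
$$F_0(w)=T_{w^{-1}},\qquad F_k(w)=\sum_{\nu\,\le_{k/N}\,w\lambda}F_{k-1}(w[\nu])\;e^{\nu/N}.\tag{4}$$

### Step 1. The operator $F_N(w)$ is the right side of (1)

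Expanding (4) gives
$$F_N(w)=\sum T_{v^{-1}}\,e^{(\nu_N+\dots+\nu_1)/N},\qquad v=w[\nu_N]\cdots[\nu_1].$$
The sum is over sequences with $\nu_N\le_1w\lambda$ and $\nu_k\le_{k/N}\nu_{k+1}$ for $1\le k<N$.

To such a sequence attach the path that moves with velocities $\nu_N,\dots,\nu_1$, in this order, each for time $1/N$. It passes from $\nu_{k+1}$ to $\nu_k$ at time $1-k/N$. Since $W\lambda\subset\lambda+Q$, the order $\le_1$ is the Bruhat order, and $\le_{1-t}$ equals $\le_t$. So we obtain exactly the paths in $\mathcal T^\lambda_w$ whose times $a_i$ lie in $\frac1N\mathbb Z$, each once.

Every LS path has this property. Indeed, for a cover $\nu\lessdot s_\beta\nu$, the condition $\nu\equiv_a s_\beta\nu$ says that $a\langle\nu,\beta^\vee\rangle\in\mathbb Z$, and $\langle\nu,\beta^\vee\rangle$ divides $N$.

The exponent is the endpoint $\eta(1)$ of the path. Finally $v=v(\eta,w)$, because $u[u\lambda]=u$, so repeating a direction does not change the lift.

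### Step 2. The recursion

**Proposition.** *If $sw>w$ and $0\le k\le N$, then*
$$F_k(sw)=F_k(w)\,D_\theta,\qquad\text{where }\ \theta=\theta_{k/N}(w\lambda).$$

*Proof.* Induct on $k$. For $k=0$ the claim is $T_{w^{-1}s}=T_{w^{-1}}T_\alpha$.

Let $k\ge1$. Put $t=k/N$ and $\mu=w\lambda$, so that $m(\mu)\ge0$. Let $\delta=1$ if $\theta=0$, and $\delta=0$ otherwise. Write
$$E(u)=F_{k-1}(u)\,e^{u\lambda/N},\qquad\text{so that}\qquad F_k(w)=\sum_{\nu\le_t\mu}E(w[\nu]).$$
For any $u\in W$, the induction hypothesis and the first identity of Lemma 3 give
$$E(u^+)=E(u^-)\,D_a,\qquad a=\{(k-1)c\}+c,\quad c=|m(u\lambda)|/N .$$
If $c=0$, then $a=0$. If $c>0$, then $1/c$ is an integer, so $a$ is the representative of $kc$ modulo $\mathbb Z$ in $(0,1]$.

Now suppose $u\lambda\equiv_t\mu$. Then $\{t\,m(u\lambda)\}=\theta$ by (3), and we can compute $E(u)D_\theta$.

- If $m(u\lambda)<0$, then $u=u^+$ and $a=1-\theta$. So $E(u)D_\theta=E(u^-)D_{1-\theta}D_\theta=0$.
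- If $m(u\lambda)=0$, then $a=\theta=0$. Since $D_0^2=D_0$, we get $E(u)D_\theta=E(u^+)$, whether $u$ is $u^-$ or $u^+$.
- If $m(u\lambda)>0$, then $u=u^-$ and $a=\theta+\delta$. Since $D_0=D_1+1$, we get $E(u)D_\theta=E(u^+)+\delta E(u)$.

Sum over $u=w[\nu]$ for $\nu\le_t\mu$, and apply Lemma 2:
$$F_k(w)D_\theta=\sum_{\substack{\nu\le_t\mu\\ m(\nu)\ge0}}E\big((sw)[s\nu]\big)\;+\;\delta\sum_{\substack{\nu\le_t\mu\\ m(\nu)>0}}E\big((sw)[\nu]\big).\tag{5}$$
For $m(\nu)\ge0$ we have
$$s\nu\le_t s\mu\iff\nu\le_t\mu,\qquad\qquad \nu\le_t s\mu\iff\big(\nu\le_t\mu\text{ and }\theta=0\big).$$
The first equivalence is Lemma 1(a) and (b). For the second, $\nu\le_t s\mu$ implies $\nu\le_t\mu$ by Lemma 1(b), and then $\mu\equiv_t\nu\equiv_t s\mu$ forces $\theta=0$. Conversely, $\theta=0$ gives $\mu\le_t s\mu$ by (3).

So the two parts of (5) are the terms with $m(\kappa)\le0$ and the terms with $m(\kappa)>0$ in
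$$F_k(sw)=\sum_{\kappa\le_t s\mu}E\big((sw)[\kappa]\big). \qquad ∎$$

### Step 3. Conclusion

For $k=N$ we have $\theta=0$. Hence $F_N(s_\alpha w)=F_N(w)T_\alpha$ for every simple root $\alpha$ with $s_\alpha w>w$. Also $F_N(1)=e^\lambda$ by (4). Therefore $F_N(w)=e^\lambda T_{w^{-1}}$ for all $w$. With Step 1, this proves (1).

For (2) we use the classical description of $K(G/B)$, which involves neither $\lambda$ nor paths ([Dem, §5], [KK, §4]). The ring map $R(T)\to K(G/B)$ is onto, the operators $T_\alpha$ descend to $K(G/B)$, and $[\mathcal O_{X_w}]=T_{w^{-1}}[\mathcal O_{X_1}]$.

Since $X_1$ is a point, $e^\xi[\mathcal O_{X_1}]=[\mathcal O_{X_1}]$ for all $\xi\in\Lambda$. Applying (1) to $[\mathcal O_{X_1}]$ gives (2). ∎

## 4. Remarks

These remarks are not needed for the theorem. They show that the proof also covers the commutation formulas of [LSh].

**Kac–Moody algebras.** Finiteness of $W$ was used in the proof of (1) only to choose $N$. For a Kac–Moody Weyl group, fix a bound $L$. Take $N$ divisible by the finitely many nonzero $\langle u\lambda,\beta^\vee\rangle$ with $\ell(u)\le L$ and $\beta$ a real root that is simple or satisfies $s_\beta u<u$. The proof of the Proposition involves only elements $\le sw$. So the same argument gives (1) for $\ell(w)\le L$, and hence for all $w$. Symmetrizability is not needed.

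**Minimal lifts.** Let $\bar T_w$ be the product of the operators $T_\alpha-1$ along a reduced word for $w$. It is standard that $T_w=\sum_{z\le w}\bar T_z$. For $z\lambda\le\tau_r$, let $\operatorname{up}(z,\eta)$ be obtained from $z$ by taking successive minimal lifts [Deo] of $\tau_r,\dots,\tau_1$.

The conditions $z\le v(\eta,w)$ and $\operatorname{up}(z,\eta)\le w$ both say that there is a chain $w\ge u_1\ge\dots\ge u_r\ge z$ with $u_i\lambda=\tau_i$. Möbius inversion in $w$ therefore turns (1) into
$$e^\lambda\,\bar T_{w^{-1}}=\sum_{(z,\eta):\ \operatorname{up}(z,\eta)=w}\bar T_{z^{-1}}\,e^{\eta(1)} .$$
This is the companion formula of [LSh, §3.1], with products written in the opposite order.

## Appendix. The two descriptions of $\mathcal T^\lambda$ agree

This result and the method are Littelmann's [L1]. It serves only to match our definition with that of [PR2].

For a path $\pi$ and a simple root $\alpha$, put $h(t)=m(\pi(t))$ and $M=\min h$. The root operator $f_\alpha$ is defined on $\pi$ when $h(1)\ge M+1$, by
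$$(f_\alpha\pi)(t)=\pi(t)-\min\Big(1,\ \min_{t'\ge t}h(t')-M\Big)\,\alpha .$$

**Claim.** *$\mathcal T^\lambda$ is the set generated from $\pi_\lambda(t)=t\lambda$ by the operators $f_\alpha$.*

*Proof.* Let $\mu_t$ and $\nu_t$ be the velocities just before and just after time $t$. The LS condition says that $\nu_t\le_t\mu_t$ for all $0<t<1$.

Let $\pi\in\mathcal T^\lambda$. On $[a_{j-1},a_j]$ we have
$$\pi(t)=t\tau_j+\sum_{i<j}a_i(\tau_i-\tau_{i+1})\in t\tau_j+Q .$$
So $\{h(t)\}=\theta_t(\mu_t)=\theta_t(\nu_t)$, and $h(1)\in\mathbb Z$. By Lemma 1(a) and (3),
$$m(\mu_t)\le0\le m(\nu_t)\ \Longrightarrow\ s\nu_t\le_t\mu_t\ \Longrightarrow\ h(t)\in\mathbb Z .\tag{6}$$
In particular, all local minimum values of $h$, including $M$, are integers.

*Stability.* Suppose $h(1)\ge M+1$. Let $p$ be the last time at which $h=M$, and $q$ the first later time at which $h=M+1$. By (6), $h$ increases strictly on $[p,q]$, and $h\ge M+1$ on $[q,1]$. So $f_\alpha$ applies $s$ to the velocities on $(p,q)$ and keeps the others.

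At times $t\in[p,q)$ with $t>0$, the new LS condition is $s\nu_t\le_t\mu_t^+$, which is Lemma 1(a). At $q<1$ it holds because $\nu_q\le_q\mu_q\le_q s\mu_q$, by (3). Hence $f_\alpha\pi\in\mathcal T^\lambda$.

*Generation.* If $\pi\ne\pi_\lambda$, then $\tau_1$ is not dominant, so $M\le-1$ for some $\alpha$. Let $q$ be the first time at which $h=M$, and $p$ the last earlier time at which $h=M+1$. By (6), $h$ decreases strictly on $[p,q]$, and $h\ge M+1$ on $[0,p]$. Let $\pi'$ be obtained by applying $s$ to the velocities on $(p,q)$.

At times $t\in(p,q]$ with $t<1$, the new LS condition is $\nu_t^-\le_t s\mu_t$, which is Lemma 1(b). At $p>0$ it holds because $s\nu_p\le_p\nu_p\le_p\mu_p$. So $\pi'\in\mathcal T^\lambda$.

The function $m(\pi'(t))$ is at least $M+1$ on $[0,p]$, rises from $M+1$ to $M+2$ on $[p,q]$, and is at least $M+2$ afterwards. Hence $f_\alpha\pi'=\pi$ and $\pi'(1)=\pi(1)+\alpha$.

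Endpoints of LS paths lie in the convex hull of $W\lambda$, so their heights are bounded above. Repeating the construction must therefore end, and it can end only at $\pi_\lambda$. ∎
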